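# Short Proofs for Estimating Unknown Sparsity in Compressed Sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopes (2012) showed that the numerical sparsity $s(x)=\|x\|_1^2/\|x\|_2^2$ of a signal $x\in\mathbb R^p$ can be estimated at a dimension-free rate from random linear measurements, but not from deterministic ones. We give simpler proofs of both statements, each in a stronger form. The confidence interval reduces to four inequalities for sums of independent variables, so that neither the limit theory of sample medians nor the delta method is needed. The deterministic lower bound, originally obtained from several inequalities for Gaussian processes, follows in a few lines from the continuity and scale invariance of $s$. That argument also raises the lower bound on the minimax relative error from order $1/\log p$ to $(\sqrt p-1)/(\sqrt p+1)$, for any number of measurements below $p$.

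## 1 Introduction

In compressed sensing, a signal $x\in\mathbb R^p$ is observed through $n$ measurements
$$y_i=\langle a_i,x\rangle+\epsilon_i,\qquad i=1,\dots,n, \tag{1}$$
or $y=Ax+\epsilon$, where the user selects the rows $a_i$ of $A$ and $\epsilon$ is noise. Recovery guarantees depend on the sparsity of $x$, which is seldom known beforehand. Lopes [4] proposed to estimate it from the measurements.

### 1.1 A stable measure of sparsity

The parameter studied in [4] is the *numerical sparsity*
$$s(x):=\frac{\|x\|_1^2}{\|x\|_2^2},\qquad x\neq0.$$
This function is continuous on $\mathbb R^p\setminus\{0\}$, is unchanged when $x$ is rescaled, and takes values in $[1,p]$.

The main result of [4] has two halves. With Cauchy and Gaussian measurements, $s(x)$ has a confidence interval whose relative width does not involve $p$ [4, Theorem 1]. With a deterministic matrix, every estimator has a large relative error at some signal [4, Theorem 3]. We prove both halves, together with the matrix version of the first, and keep the original numbering.

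### 1.2 Related work

**The confidence interval.** The proof in [4] applies the asymptotic normality of sample medians and the delta method to two noiseless statistics, and then transfers the conclusions to their noisy versions. The sequel [5] obtains exact asymptotic coverage for a different estimator, using a uniform central limit theorem for empirical characteristic functions. Zhou and Yu [9] treat block sparsity.

Our proof retains the stable-law reduction and the worst-case treatment of noise from [4]. Controlling a median by counting the observations beyond a threshold is a classical device [8, Section 2.3], and Indyk [2] used it for Cauchy sketches. See [3] for further analysis of such sketches.

**The lower bound.** Most of the technical work in [4] goes into finding a dense signal with the same measurements as a sparse one. The construction adds a Gaussian vector from the null space of $A$. Its analysis uses the Gaussian Poincaré inequality, a Slepian-type comparison, and a bound on Gaussian maxima. A Bayes rule with constant risk then gives the minimax bound. The sequel [5] removes the logarithmic loss, again by producing indistinguishable signals of very different sparsity. A dense null vector could also be obtained from the extreme-point arguments used in the theory of widths [7].

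Our proof needs no such construction, because it works with an arbitrary non-zero null vector. The closest argument we know is the observation that a norm cannot be estimated to small relative error when a null vector is confused with $0$; see Nelson, Nguyen and Woodruff [6, Section 1.2]. That observation does not apply directly to $s$, whose domain excludes $0$.

### 1.3 Our contributions

The principal simplification concerns the lower bound, whose proof now has no auxiliary lemma and uses no probability. For the confidence interval, where the original argument was already fairly short, the gain is smaller. The proof becomes self-contained apart from the central limit theorem for sums. It also gives a rate for the remainder and requires no independence of the noise.

Section 2 states the results for random measurements, and Section 3 those for deterministic measurements. The proofs are collected in the appendix.

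**Notation.** We write $e_1=(1,0,\dots,0)$ and $\mathbf 1=(1,\dots,1)$, so that $s(e_1)=1$ and $s(\mathbf 1)=p$. The standard normal distribution function is $\Phi$, and $z_{1-\alpha}:=\Phi^{-1}(1-\alpha)$. The constant $c_\alpha$ and all constants implied by $\mathcal O(\cdot)$ depend only on $\alpha$.

## 2 Estimation results for $s(x)$

In this section $n=2m$ is even, and the only assumption on the noise is that $|\epsilon_i|\le\sigma_0$ for all $i$.

### 2.1 Estimation procedure

We recall the estimator of [4]. Fix $\gamma>0$ and draw all entries of $A$ independently. The entries of $a_1,\dots,a_m$ are centered Cauchy with scale $\gamma$, and those of $a_{m+1},\dots,a_{2m}$ are centered Gaussian with variance $\gamma^2$. Set
$$\hat T_1:=\frac1\gamma\operatorname{median}(|y_1|,\dots,|y_m|),\qquad \hat T_2:=\frac1\gamma\Big(\frac1m\sum_{i=1}^m y_{m+i}^2\Big)^{1/2},\qquad \hat s(x):=\frac{\hat T_1^2}{\hat T_2^2}.$$

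### 2.2 Confidence interval

Define
$$\rho:=\frac{\sigma_0}{\gamma\|x\|_2},\qquad \delta_n:=\frac{\pi z_{1-\alpha}}{\sqrt{2n}}+\rho,\qquad \eta_n:=\frac{z_{1-\alpha}}{\sqrt n}+\rho.$$

**Theorem 1.** *For every $\alpha\in(0,1/2)$, every non-zero $x\in\mathbb R^p$, and every even $n$ with $\eta_n<1$,*
$$\mathbb P\left(\frac{1-\delta_n}{1+\eta_n}\le\sqrt{\frac{\hat s(x)}{s(x)}}\le\frac{1+\delta_n}{1-\eta_n}\right)\ \ge\ (1-2\alpha)^2-\frac{c_\alpha}{\sqrt n}. \tag{2}$$

**Remarks.** The estimator and the interval are exactly those of [4, Theorem 1], where the remainder is $o(1)$. Since $c_\alpha$ depends only on $\alpha$, the parameters $p,x,\sigma_0,\gamma$ may vary with $n$, as they do there. The noise variables may depend on each other and on $A$.

### 2.3 The rank of semidefinite matrices

For a non-zero positive semidefinite $X\in\mathbb R^{p\times p}$, the analogue of $s(x)$ is $r(X):=\operatorname{tr}(X)^2/\|X\|_F^2$. Following [4], take the measurements
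$$y_i=\gamma\operatorname{tr}(X)+\epsilon_i,\qquad y_{m+i}=\gamma\operatorname{tr}(Z_i^\top X)+\epsilon_{m+i},\qquad i=1,\dots,m,$$
where all entries of $Z_1,\dots,Z_m$ are independent standard Gaussians. Let $\breve T_1:=(\gamma m)^{-1}\sum_{i=1}^m y_i$, define $\breve T_2$ by the same formula as $\hat T_2$, and put
$$\hat r(X):=\frac{\breve T_1^2}{\breve T_2^2},\qquad \varrho:=\frac{\sigma_0}{\gamma\|X\|_F},\qquad \zeta_n:=\frac{z_{1-\alpha}}{\sqrt n}+\varrho.$$

**Theorem 2.** *For every $\alpha\in(0,1/2)$, every such $X$, and every even $n$ with $\zeta_n<1$,*
$$\mathbb P\left(\frac{1-\varrho}{1+\zeta_n}\le\sqrt{\frac{\hat r(X)}{r(X)}}\le\frac{1+\varrho}{1-\zeta_n}\right)\ \ge\ 1-2\alpha-\frac{c_\alpha}{\sqrt n}.$$

## 3 Deterministic measurement matrices

Now let $n$ be any positive integer, let $A$ be non-random, and suppose there is no noise. The minimax relative error is
$$\mathcal R(n,p):=\inf_{A\in\mathbb R^{n\times p}}\ \inf_{\delta:\mathbb R^n\to\mathbb R}\ \sup_{x\neq0}\left|\frac{\delta(Ax)}{s(x)}-1\right|.$$

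The obstruction is easy to describe. Adding a large multiple of a null vector $v$ to a signal leaves its measurements unchanged and moves its sparsity arbitrarily close to $s(v)$. An accurate rule must therefore always return a value near $s(v)$. Whatever that number is, it cannot be near both $1$ and $p$.

**Theorem 3.** *If $n<p$, then*
$$\mathcal R(n,p)\ \ge\ \frac{\sqrt p-1}{\sqrt p+1}. \tag{3}$$

**Remarks.** The bound in [4, Theorem 3] is
$$\mathcal R(n,p)\ \ge\ \frac{1-(n+1)/p}{2\big(1+2\sqrt{2\log(2p)}\big)^2}. \tag{4}$$
When $n\ge p$, the right side of (4) is negative. When $n<p$, it is less than $1/18$, whereas the right side of (3) is at least $3-2\sqrt2>1/6$. Thus Theorem 3 gives (4) for all $n$ and $p$. Since the rule $\delta\equiv0$ has error $1$, it also shows that $\mathcal R(n,p)\to1$ as $p\to\infty$, uniformly over $n<p$.

The proof applies verbatim to any positive, continuous, scale-invariant function on $\mathbb R^p\setminus\{0\}$ that takes the values $1$ and $p$. In particular, (3) holds for the entropy-based sparsity measures $s_q$ of [5] with $0<q\le\infty$. For $q>2$, the bound in [5] loses a logarithmic factor.

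Our last result, which none of the theorems depends on, shows that $\sqrt p$ has the correct order for a bound that covers all $n<p$.

**Proposition 1.** *If $p\ge2$ and $k=\lceil\sqrt p\,\rceil$, then $\mathcal R(p-1,p)\le\dfrac{4k-1}{4k+1}$.*

## 4 Appendix

The only result we quote is the central limit theorem, in its Berry–Esseen form [1, Section XVI.5]. It is used for Theorems 1 and 2. Lyapunov's form would suffice for the $o(1)$ remainders of [4].

**Fact 1.** *If $S$ is a sum of $m$ independent copies of a variable $Y$ with mean $\mu$, variance $\sigma^2>0$ and finite third absolute moment, then*
$$\sup_{t\in\mathbb R}\big|\mathbb P(S\le m\mu+t\sigma\sqrt m)-\Phi(t)\big|\le\frac{3\,\mathbb E|Y-\mu|^3}{\sigma^3\sqrt m}.$$

Since $\Phi$ is continuous, the same bound holds with a strict inequality inside the probability.

### 4.1 Proof of Theorem 1

Write $z=z_{1-\alpha}$, $u=\pi z/(2\sqrt m)$ and $w=z/\sqrt{2m}$, so that $\delta_n=u+\rho$ and $\eta_n=w+\rho$. By enlarging $c_\alpha$, we may assume that $m$ is large in terms of $\alpha$.

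The characteristic function of $\langle a_i,x\rangle$ is $\prod_j e^{-\gamma|tx_j|}$ for a Cauchy row and $\prod_j e^{-(\gamma tx_j)^2/2}$ for a Gaussian row. Hence
$$C_i:=\frac{\langle a_i,x\rangle}{\gamma\|x\|_1},\qquad G_i:=\frac{\langle a_{m+i},x\rangle}{\gamma\|x\|_2},\qquad i=1,\dots,m,$$
are independent standard Cauchy and standard Gaussian variables, respectively. Put
$$N_+:=\#\{i:|C_i|>1+u\},\qquad N_-:=\#\{i:|C_i|<1-u\},\qquad S:=\sum_{i=1}^mG_i^2,$$
and consider the four inequalities
$$N_+<\frac m2,\qquad N_-<\frac m2,\qquad S\ge m(1-w)^2,\qquad S\le m(1+w)^2. \tag{5}$$

*Together they imply the event in (2).* Because $\|x\|_1\ge\|x\|_2$, each number $|y_i|/(\gamma\|x\|_1)$ with $i\le m$ is within $\rho$ of $|C_i|$. So more than half of these numbers are at most $1+\delta_n$, and more than half are at least $1-\delta_n$. Their median $\hat T_1/\|x\|_1$ therefore lies in $[1-\delta_n,1+\delta_n]$. By the triangle inequality in $\mathbb R^m$, the number $\hat T_2/\|x\|_2$ is within $\rho$ of $\sqrt{S/m}$, so it lies in $[1-\eta_n,1+\eta_n]\subset(0,\infty)$. The ratio of these two non-negative numbers is $\sqrt{\hat s(x)/s(x)}$.

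*Each fails with probability $\alpha+\mathcal O(m^{-1/2})$.* The distribution function $\frac2\pi\arctan t$ of $|C_i|$ has value $1/2$ and slope $1/\pi$ at $t=1$. Thus $N_\pm$ is binomial with $m$ trials and success probability $\frac12-\frac{z}{2\sqrt m}+\mathcal O(1/m)$. Also, $G_i^2$ has mean $1$ and variance $2$. Consequently,
$$\begin{aligned}
\tfrac m2-\mathbb EN_\pm&=\tfrac12z\sqrt m+\mathcal O(1), &\qquad \operatorname{var}N_\pm&=\tfrac m4+\mathcal O(1),\\
m(1\pm w)^2-\mathbb ES&=\pm z\sqrt{2m}+\tfrac12z^2, &\qquad \operatorname{var}S&=2m.
\end{aligned}$$
Each threshold in (5) is therefore $z+\mathcal O(m^{-1/2})$ standard deviations beyond the mean, and Fact 1 gives the claim.

By the union bound, the first two inequalities in (5) hold together with probability at least $1-2\alpha-\mathcal O(m^{-1/2})$, and so do the last two. The first pair involves only the $C_i$ and the second only the $G_i$, so these probabilities multiply. This proves (2). ∎

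### 4.2 Proof of Theorem 2

The eigenvalues of $X$ are non-negative, so $\operatorname{tr}(X)\ge\|X\|_F$. Hence $\breve T_1/\operatorname{tr}(X)$ always lies in $[1-\varrho,1+\varrho]\subset(0,\infty)$. The variables $G_i:=\operatorname{tr}(Z_i^\top X)/\|X\|_F$ are independent standard Gaussians. As in Section 4.1, the last two inequalities in (5) hold with probability at least $1-2\alpha-\mathcal O(m^{-1/2})$, and they force $\breve T_2/\|X\|_F\in[1-\zeta_n,1+\zeta_n]$. Taking the ratio gives the result. ∎

### 4.3 Proof of Theorem 3

Fix $A$ and $\delta$, and let $R:=\sup_{x\ne0}|\delta(Ax)/s(x)-1|$. We may assume $R<1$. Since $n<p$, there is a vector $v\neq0$ with $Av=0$.

For any $x$ and all large $t$, the signal $x+tv$ is non-zero and has measurements $Ax$. Moreover, $s(x+tv)=s(v+x/t)\to s(v)$ as $t\to\infty$. Therefore
$$\left|\frac{\delta(Ax)}{s(v)}-1\right|\le R\qquad\text{for every }x.$$
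Applying this inequality and the definition of $R$ at $x=e_1$ and at $x=\mathbf 1$ gives
$$(1-R)\,s(v)\le\delta(Ae_1)\le1+R,\qquad (1-R)\,p\le\delta(A\mathbf 1)\le(1+R)\,s(v).$$
Multiplying and cancelling $s(v)$, we get $(1-R)^2p\le(1+R)^2$. This rearranges to $R\ge(\sqrt p-1)/(\sqrt p+1)$. ∎

### 4.4 Proof of Proposition 1

Let $v$ have $k$ coordinates equal to $1/\sqrt k$ and the rest equal to $0$, and choose $A\in\mathbb R^{(p-1)\times p}$ with null space spanned by $v$. We claim that $s(x')\le4k\,s(x)$ whenever $x$ and $x'=x+tv$ are both non-zero.

If $s(x)\ge k/4$, the claim holds because $s(x')\le p\le k^2$. Otherwise $|\langle x,v\rangle|\le\|x\|_1/\sqrt k\le\|x\|_2/2$, and so
$$\|x'\|_2^2\ge\|x\|_2^2+t^2-|t|\,\|x\|_2\ge\tfrac12\big(\|x\|_2^2+t^2\big).$$
The triangle and Cauchy–Schwarz inequalities give
$$\|x'\|_1^2\le\big(\sqrt{s(x)}\,\|x\|_2+\sqrt k\,|t|\big)^2\le\big(s(x)+k\big)\big(\|x\|_2^2+t^2\big).$$
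Hence $s(x')\le2(s(x)+k)\le4k\,s(x)$, as claimed.

For $y\in\mathbb R^{p-1}$, let $s_*(y)$ be the infimum of $s$ over the non-zero solutions of $Ax=y$. By the claim, every such solution has $s(x)\in[s_*(y),4k\,s_*(y)]$. The rule $\delta(y):=8k\,s_*(y)/(4k+1)$ therefore has relative error at most $(4k-1)/(4k+1)$. ∎
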